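\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{defi}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\hL}{\hat\Lambda}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\jet}{jet}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}

\title{\sc Electromagnetic Invisibility to Arbitrary Order at Low Frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
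We show that a perfectly conducting ball, or any bounded lossless penetrable body, can be coated in such a way that the Maxwell scattering matrix of the coated body is $\Id+\cO(\om^N)$ as the frequency $\om$ tends to zero. The order $N$ is arbitrary. The permittivity and the permeability of the coating are scalar, positive, piecewise constant and independent of $\om$. Thus the S-vanishing structures of Ammari, Kang, Lee, Lim and Yu exist to every order, if they are not required to be radial. More generally, any finite part of the low frequency expansion can be prescribed, subject only to reciprocity, time reversal and conservation of energy. The proof expresses the expansion through towers of static fields and iterates of a static solution operator, and controls this operator by thin insulated wires.

\medskip\noindent{\bf AMS MSC-Classifications} 35Q61, 35P25, 35R30, 78A45
\end{abstract}

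\tableofcontents

\section{Introduction}

At low frequencies a bounded body scatters electromagnetic waves like a pair of dipoles. Its scattering matrix satisfies $S(\om)=\Id+\cO(\om^3)$, and for a ball the term of order $\om^3$ can be removed by one layer of a suitable material \cite{AE}. The higher orders are harder. They couple the electric and the magnetic field, they depend nonlinearly on the material, and they might obey inequalities that rule out a cancellation. For scalar waves in periodic media, for instance, the first dispersive correction has a fixed sign \cite{COV}.

Ammari, Kang, Lee and Lim \cite{AKLL} proposed to improve near-cloaking devices by coatings that cancel many terms of such an expansion. With Yu they carried this over to Maxwell's equations \cite{AKLLY}, which is the work closest to ours. They surround a conducting ball by concentric isotropic layers and call the result an S-vanishing structure if its scattering coefficients vanish to a given order in $\om$. The equations for the layers are solved there numerically for a low order. Existence for every order was left open, and it is again recorded as unknown for the elastic problem in \cite{AAHWY}. For the static conductivity problem an existence proof was given by Sun and Deng \cite{SD}. Conditions for invisibility to the lowest orders in two dimensions are derived in \cite{LM}.

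Regularized transformation optics \cite{KSVW,BLZ} and its isotropic approximations \cite{GKLU,GT} give a different kind of result. They make the scattered field small, but they do not make its Taylor coefficients vanish. As far as we know, it was open whether any nondispersive isotropic coating, radial or not, cancels these coefficients to a prescribed order.

We will construct such coatings. We write Maxwell's equations in $\R^3$ as
\begin{equation}\label{max}
MU=\om\Lambda U,\qquad U=(E,H),\qquad
M=\begin{bmatrix}0&\curl\\ \curl&0\end{bmatrix},\qquad \Lambda=\diag(\eps,\mu),
\end{equation}
so that $H$ is $i$ times the physical magnetic field. A medium $\Lambda$ is \emph{admissible} if $\eps$ and $\mu$ are real, symmetric, measurable, bounded and uniformly positive definite, and $\hL:=\Lambda-\Id$ has compact support. Media never depend on $\om$. By a \emph{core} we mean the unit ball, either perfectly conducting or filled with an arbitrary admissible medium $\Lambda_0$. A \emph{coating} is a pair of scalar positive functions $\eps,\mu$ on a shell $1<r<R$, $r=|x|$, which take finitely many values. Outside of the shell $\eps=\mu=1$.

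For every core, every $R>1$ and every $N\in\mathbb N$ we will find a coating with
\[
\|S(\om)-\Id\|=\cO(\om^{N+3})\qquad\text{as }\om\to0
\]
(Corollary \ref{invisible}). This is a special case of Theorem \ref{main}, by which any finite number of Taylor coefficients of $S$ can be prescribed. The only constraints are the classical identities \eqref{sym} and \eqref{opt} below. In particular these coefficients satisfy no inequality that is valid for all media. We also obtain nontrivial bodies with $\mu=1$ that are invisible to any given order (Theorem \ref{nonmag}).

The starting point is the method of Pauly \cite{P1,P2}, who built on Weck and Witsch \cite{WW}. It organizes a low frequency expansion by \emph{towers} of homogeneous static fields, in which the curl maps each floor to the one below, and by powers of a static solution operator. There the medium is given and the expansion is sought. We use the method in the opposite direction. The floors of the towers are linearly independent, so the first term of the Neumann series can be given any value by prescribing a pair of quadratic forms on finitely many floors. We then look for media whose static operators produce these forms, and for which all higher powers are negligible.

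Weak perturbations of the vacuum only produce the local forms $\pm\int|E|^2$, and these are too few. A thin wire of high permittivity in a sheath of low permittivity produces the nonlocal form $(\int_\gamma E)^2$, where $\gamma$ is the axis of the wire. Nonlocal effects of thin fibres are known from homogenization \cite{CS}, and insulated dielectric elements are the components of the electromagnetic circuits in \cite{MS}. Wire forms are all nonnegative. Our main observation is that, together with the local forms, they nevertheless generate \emph{every} quadratic form as a convex cone (Lemma \ref{cone}). A fixed point argument, used for invisibility at one frequency in \cite{BCN}, then turns approximate into exact cancellation.

Our coatings consist of concentric layers together with finitely many wires and balls. We do not decide what can be done with concentric layers alone, and we do not estimate the contrast in terms of $N$. The coefficients take values below those of the surrounding medium, as they must (Remark \ref{below}). The statements are asymptotic at $\om=0$ and do not conflict with the limitations on cloaking over a frequency band discussed in \cite{CMW,MM}.

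Throughout, $\langle U,V\rangle=\int U\cdot V$ is bilinear, and $\nabla$ and $\dv$ act on each member of a pair of fields.

\section{Towers and low frequency jets}

Let $p$ run through a real basis of the homogeneous harmonic polynomials of degrees $l\ge1$ which is orthonormal on the unit sphere. We normalize the spherical Bessel and Hankel functions by
\[
\hat j_l(z)=(2l+1)!!\,z^{-l}j_l(z),\qquad \hat h_l(z)=\frac{i\,z^{l+1}}{(2l-1)!!}\,h^{(1)}_l(z).
\]
These functions are entire, equal to $1$ at $z=0$, and bounded by $e^{2|z|}$ for all $l$.

\begin{defi}\label{towers}
Put
\[
X_p=\frac{\hat j_l(\om r)}{l+1}\,\nabla p\times x,\qquad
Y_p=\frac{\hat h_l(\om r)}{l(2l+1)\,r^{2l+1}}\,\nabla p\times x .
\]
An index $I=(p,\pm)$ has a degree $l_I=\deg p$ and a sign $s_I=\pm1$. We set
\[
\Psi_{(p,+)}=(\curl X_p,\om X_p),\qquad \Psi_{(p,-)}=(\om X_p,\curl X_p),
\]
and define $\Phi_I$ in the same way with $Y_p$ in place of $X_p$. The \emph{tower} over $p$ is the sequence of fields $F_{p,k}$ given by
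\[
\curl X_p+\om X_p=\sum_{k\ge0}\om^kF_{p,k}.
\]
\end{defi}

\begin{rem}\label{towerrem}
\begin{itemize}
\item[\rm(i)] $\Psi_I$ and $\Phi_I$ are the regular and the outgoing multipole solutions of $MU=\om U$. For bounded $r$ and $|\om|\le1$ we have $|\Psi_I|\le Cl_I^2r^{l_I-1}$ and $|\Phi_I|\le Cl_I^2r^{-l_I-2}$.
\item[\rm(ii)] $F_{p,k}$ is a real homogeneous polynomial field of degree $l-1+k$, and
\[
F_{p,0}=\nabla p,\qquad \curl F_{p,k+1}=F_{p,k},\qquad \dv F_{p,k}=0 .
\]
Up to constants these are the towers of positive sign in \cite{P1}. They are linearly independent: apply $\curl^k$ to a linear relation, where $k$ is the highest floor occurring in it.
\item[\rm(iii)] We have $\Psi_I=\sum_k\om^k(E_{I,k},H_{I,k})$, where $(E_{I,k},H_{I,k})$ equals $(F_{p,k},0)$ if $(-1)^k=s_I$ and $(0,F_{p,k})$ otherwise.
\end{itemize}
\end{rem}

Let $g_\om$ be the convolution with $e^{i\om r}/(4\pi r)$, and let $\Pi$ be the orthogonal projector of $L^2(\R^3)^6$ onto the pairs of gradients. The free Green operator is
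\[
G(\om)=(\nabla\dv+\om M+\om^2)\,g_\om=:-\Pi+Z(\om).
\]
It satisfies $(M-\om)G=\om\Id$ and $\dv G=-\dv$. Hence $Z(\om)$ maps into solenoidal fields. Moreover $Z(\om)$ is entire in $\om$ and symmetric with respect to $\langle\cdot,\cdot\rangle$, and on bounded sets its kernel satisfies
\begin{equation}\label{kernel}
|Z(\om;x,y)|\le C|\om|\,|x-y|^{-2},\qquad |\om|\le1 .
\end{equation}
By the addition theorem for vector wave functions, the kernel of $G$ equals $\sum_I\Phi_I(x)\Psi_I(y)^{\top}$ for $|x|>|y|$; see \cite{Wa}.

Next let $K$ be a perfectly conducting closed ball of radius $\delta$ about the origin. The field $\Psi^K_I=\Psi_I+m_I\Phi_I$ satisfies $\nu\times E=0$ on $\partial K$ if, with $z=\om\delta$,
\begin{equation}\label{mie}
\begin{split}
m_{(p,+)}&=(2l+1)\,\delta^{2l+1}\,\frac{\hat j_l(z)+z\hat j_l'(z)/(l+1)}{\hat h_l(z)-z\hat h_l'(z)/l},\\
m_{(p,-)}&=-\frac{l(2l+1)}{l+1}\,\delta^{2l+1}\,\frac{\hat j_l(z)}{\hat h_l(z)} .
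\end{split}
\end{equation}
These coefficients are holomorphic and bounded by $Cl\delta^{2l+1}$ in a disc $|z|\le c$ that does not depend on $l$. The Green operator of the exterior of $K$ is $G_K=G+\sum_Im_I\Phi_I\langle\Phi_I,\cdot\rangle$. We also allow $K=\emptyset$, with $m_I=0$.

Let $A$ be a bounded open set at positive distance from $K$, and let $\hL$ be supported in $A$. For $\om>0$ the scattering problem for \eqref{max} with incident field $\Psi_J$ is equivalent to the volume equation
\begin{equation}\label{LS}
U_J=\Psi^K_J+G_K(\om)\hL U_J\qquad\text{in }L^2(A)^6 .
\end{equation}
For large $r$ its solution is
\begin{equation}\label{coef}
U_J=\Psi_J+\sum_Ia_{IJ}(\om)\Phi_I,\qquad a_{IJ}=m_I\delta_{IJ}+\langle\Psi^K_I,\hL U_J\rangle .
\end{equation}

\begin{lem}\label{analytic}
There are $\om_0,C>0$, depending only on $K$, $A$ and the upper and lower bounds of $\Lambda$, such that $\Id-G_K(\om)\hL$ has a holomorphic inverse of norm at most $C$ for $|\om|\le\om_0$. There the $a_{IJ}$ are holomorphic and $|a_{IJ}|\le C^{l_I+l_J}$. For $0<\om\le\om_0$,
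\begin{gather}
a_{IJ}=a_{JI},\qquad a_{IJ}(-\om)=s_Is_J\,\overline{a_{IJ}(\om)},\label{sym}\\
\im a_{IJ}=\sum_Lc_L\,\om^{2l_L+1}\,\overline{a_{LI}}\,a_{LJ},\qquad c_L=\frac{l_L+1}{l_L\,((2l_L+1)!!)^2}.\label{opt}
\end{gather}
\end{lem}

\begin{rem}\label{static}
For $K=\emptyset$ we call
\[
T=\hL(\Id+\Pi\hL)^{-1}=\diag(T_\eps,T_\mu)
\]
the \emph{static operator} of the medium. For small $\om$, \eqref{LS} gives the Neumann series
\begin{equation}\label{neumann}
a_{IJ}(\om)=\sum_{j\ge0}\big\langle\Psi_I,\,(TZ(\om))^j\,T\Psi_J\big\rangle .
\end{equation}
The operator $T_\eps$ is real and symmetric. For real $V$ the Dirichlet principle reads
\begin{equation}\label{dirichlet}
\langle T_\eps V,V\rangle=\min_\phi\mathcal E(\phi),\qquad
\mathcal E(\phi)=\int_{\R^3}(\eps-1)(V+\nabla\phi)\cdot(V+\nabla\phi)+|\nabla\phi|^2,
\end{equation}
where $\phi$ runs through $\dot H^1=\{\phi\in L^6(\R^3):\nabla\phi\in L^2\}$. The same holds for $T_\mu$.
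\end{rem}

\begin{proof}
By Remark \ref{towerrem}(i) and \eqref{mie}, $G_K(\om)$ is holomorphic near $\om=0$ as an operator in $L^2(A)^6$. A field $(E,H)=G_K(\om)P$ satisfies $\nu\times E=0$ and $\nu\cdot H=0$ on $\partial K$, and $E$ has no flux through $\partial K$. These properties persist at $\om=0$. Therefore $-G_K(0)$ is the orthogonal projector $\Pi_K$ of $L^2(\R^3\setminus K)^6$ onto the pairs $(\nabla\phi,\nabla\psi)$ with $\phi$ constant on $\partial K$.

The equation $U+\Pi_K\hL U=V$ says that $U-V$ lies in the range of $\Pi_K$ and $\Pi_K(\Lambda(U-V)+\hL V)=0$. By the Lax--Milgram lemma it is uniquely solvable, with a bound depending only on the bounds of $\Lambda$. For $K=\emptyset$ it is the Euler equation of \eqref{dirichlet}. A Neumann series gives the inverse for small $\om$, and \eqref{coef} gives the bound on $a_{IJ}$.

The identities are classical \cite{Wa}. For two solutions at the same frequency, the flux of $E\times H'+H\times E'$ through a large sphere vanishes. Apply this to $U_I,U_J$ and to $\overline{U_I},U_J$, and use $\im\Phi_L=c_L\om^{2l_L+1}\Psi_L$. This gives $a_{IJ}=a_{JI}$ and \eqref{opt}. Finally, with $\Sigma=\diag(\Id,-\Id)$ we have
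\[
\Sigma G_K(-\om)\Sigma=\overline{G_K(\om)},\qquad \Sigma\Psi^K_I(-\om)=s_I\overline{\Psi^K_I(\om)},\qquad m_I(-\om)=\overline{m_I(\om)},
\]
which gives the second identity in \eqref{sym}.
\end{proof}

In the multipole basis the unitary scattering matrix is
\begin{equation}\label{S}
S_{IJ}(\om)=\delta_{IJ}+2i\,(c_Ic_J)^{1/2}\,\om^{l_I+l_J+1}a_{IJ}(\om).
\end{equation}
Write $a_{IJ}=\sum_ka_{IJk}\,\om^k$. By \eqref{sym}, $a_{IJk}$ is real if $(-1)^k=s_Is_J$ and imaginary otherwise. From now on $N\in\mathbb N$ is fixed.

\begin{defi}
$\cJ$ is the finite dimensional space of real arrays $b_{IJk}=b_{JIk}$, indexed by
\[
l_I,l_J\le N,\qquad 0\le k\le N,\qquad (-1)^k=s_Is_J .
\]
The \emph{jet} of a scatterer is the element $(a_{IJk})$ of $\cJ$.
\end{defi}

\begin{lem}\label{determine}
The jet determines all $a_{IJk}$ with $l_I,l_J,k\le N$. If two scatterers have the same jet, their scattering matrices differ by $\cO(\om^{N+3})$ in norm.
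\end{lem}

\begin{proof}
By \eqref{opt}, an imaginary coefficient $a_{IJk}$ is a universal polynomial in the coefficients $a_{LIk'}$, $a_{LJk'}$ with $k'\le k-3$ and $2l_L+1\le k$. The first claim follows by induction on $k$. The entries of \eqref{S} with $\max(l_I,l_J)>N$ contain the factor $\om^{N+3}$. Their sum is controlled by the bound $|a_{IJ}|\le C^{l_I+l_J}$.
\end{proof}

We shall use two transformation rules. The dilation $\Lambda\mapsto\Lambda(\cdot/\tau)$ replaces $S(\om)$ by $S(\tau\om)$, and so it acts on jets by
\begin{equation}\label{dilate}
(D_\tau b)_{IJk}=\tau^{l_I+l_J+1+k}\,b_{IJk}.
\end{equation}
If $F$ is a diffeomorphism of $\R^3$ which is the identity for large $r$, then $U\mapsto DF^\top U\circ F$ carries the solutions for $(\eps,\mu)$ to those for $(F^*\eps,F^*\mu)$, where
\begin{equation}\label{pull}
F^*\eps=\det DF\;DF^{-1}(\eps\circ F)\,DF^{-\top}.
\end{equation}
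It preserves the conducting boundary condition and the $a_{IJ}$. Thus all of the above also applies to a medium which touches the conductor, provided some such $F$ transforms it into one that does not.

We also need the following facts on H-convergence of uniformly admissible coefficients \cite{MT,Ta}. It is local, it is implied by convergence almost everywhere, and it commutes with \eqref{pull}. Suppose that $\eps_j$ H-converges to $\eps$, that $E_j\rightharpoonup E$ in $L^2$ with $\curl E_j$ bounded in $L^2$, and that $\dv\eps_jE_j=0$. Then $\eps_jE_j\rightharpoonup\eps E$.

\begin{lem}\label{Hconv}
Let $K$ and $A$ be fixed, and let $\Lambda_j$ be uniformly admissible with $\hL_j$ supported in $A$. If $\eps_j$ and $\mu_j$ H-converge to $\eps$ and $\mu$, then the jets converge.
\end{lem}

\begin{proof}
Fix $|\om|\le\om_0$, with $\om_0$ from Lemma \ref{analytic}. The solutions $U^j$ of \eqref{LS} are bounded in $L^2(A)$, and they satisfy $MU^j=\om\Lambda_jU^j$ and $\dv\Lambda_jU^j=0$. So along a subsequence $U^j\rightharpoonup U$ and $\hL_jU^j\rightharpoonup\hL U$. Then $U$ is the unique solution of the limit equation \eqref{LS}. By \eqref{coef} the $a_{IJ}(\om)$ converge, pointwise and boundedly. Cauchy's formula gives the claim.
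\end{proof}

\section{Quadratic forms on towers}

Let $\cP$ be the space of real solenoidal polynomial fields of degree at most $2N$. Let $\cQ$ be the space of quadratic forms on $\cP$, which we identify with symmetric bilinear forms. The first term of \eqref{neumann} leads to the linear map $\pi:\cQ\times\cQ\to\cJ$,
\[
\pi(q,q')_{IJk}=\sum_{k_1+k_2=k}q(E_{I,k_1},E_{J,k_2})+q'(H_{I,k_1},H_{J,k_2}).
\]
Let $\cJ_0$ be the subspace of those $b\in\cJ$ with $b_{IJ0}=0$ whenever $s_I=s_J=-1$.

\begin{lem}\label{onto}
The map $\pi$ is onto, and $\pi(\cQ\times\{0\})=\cJ_0$.
\end{lem}

\begin{proof}
By Remark \ref{towerrem} the nonzero fields $E_{I,k}$ with $l_I,k\le N$ are linearly independent in $\cP$. Choose dual functionals $\xi_{I,k}$. For $q=\xi_{I,k_1}\xi_{J,k_2}$ the array $\pi(q,0)$ is nonzero exactly at the places $(I,J,k_1+k_2)$ and $(J,I,k_1+k_2)$.

Let a place $(I,J,k)$ be given. If $s_I=1$ take $(k_1,k_2)=(0,k)$, and symmetrically if $s_J=1$. If $s_I=s_J=-1$ and $k\ge2$, take $(k_1,k_2)=(1,k-1)$. The remaining places are those with $s_I=s_J=-1$ and $k=0$. There $\pi(q,0)$ always vanishes, and they are reached by $q'$ in the same way.
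\end{proof}

An \emph{arc} is a smooth embedded compact curve in $\R^3$ with two end points.

\begin{lem}\label{cone}
The convex cone generated by the forms
\[
V\mapsto\Big(\int_\gamma V\cdot dx\Big)^2\quad(\gamma\text{ an arc}),\qquad V\mapsto\pm|V(x)|^2\quad(x\in\R^3)
\]
is all of $\cQ$.
\end{lem}

\begin{proof}
Otherwise some linear functional $\mathcal L\ne0$ on $\cQ$ is nonnegative on the cone. Regarding $\mathcal L$ as a symmetric tensor over $\cP$ and diagonalizing it, we get $\mathcal L(q)=\sum_\nu\varsigma_\nu q(V_\nu)$ with signs $\varsigma_\nu=\pm1$ and a nonempty linearly independent family $V_\nu\in\cP$. Thus
\begin{equation}\label{dual}
\sum_\nu\varsigma_\nu|V_\nu(x)|^2=0,\qquad \sum_\nu\varsigma_\nu\Big(\int_\gamma V_\nu\cdot dx\Big)^2\ge0
\end{equation}
for all $x$ and all arcs. The inequality extends to all polygonal paths. Indeed, in $\R^3$ such a path becomes an arc if we move its vertices slightly and round off the corners.

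Let $x,y,v,v'\in\R^3$ and $h>0$. Consider the path that goes straight from $x$ to $y$, runs around a square with vertex $y$ and oriented area $hv'$, returns straight to $x$, and ends with the segment from $x$ to $x+hv$. The integral of $V$ along it is
\[
h\big(v\cdot V(x)+v'\cdot\curl V(y)\big)+o(h).
\]
Letting $h\to0$ we obtain
\begin{equation}\label{mixed}
\sum_\nu\varsigma_\nu\big(v\cdot V_\nu(x)+v'\cdot\curl V_\nu(y)\big)^2\ge0 .
\end{equation}
For $v'=0$ this is a nonnegative quadratic form in $v$. Its trace is zero by \eqref{dual}, so it vanishes. Consequently the part of \eqref{mixed} that is linear in $v'$ vanishes as well:
\[
\sum_\nu\varsigma_\nu\,\big(v'\cdot\curl V_\nu(y)\big)\,V_\nu(x)=0\qquad\text{for all }x,y,v'.
\]
As the $V_\nu$ are linearly independent, $\curl V_\nu=0$. Hence $V_\nu=\nabla u_\nu$ with harmonic polynomials $u_\nu$.

Now put $d(x,y)=\sum_\nu\varsigma_\nu(u_\nu(x)-u_\nu(y))^2$. By \eqref{dual},
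\[
d\ge0,\qquad \Delta_xd=2\sum_\nu\varsigma_\nu|V_\nu(x)|^2=0 .
\]
Since $d(y,y)=0$, the maximum principle gives $d=0$. Differentiating in $x$ and in $y$ we find $\sum_\nu\varsigma_\nu V_\nu(x)V_\nu(y)^\top=0$. This contradicts the linear independence of the $V_\nu$.
\end{proof}

By a \emph{system} we mean a finite family of pairwise disjoint arcs $\gamma_i$ and closed balls $B_i$, each ball carrying a sign $\varsigma_i$. Its forms are
\[
q_i(V)=\Big(\int_{\gamma_i}V\cdot dx\Big)^2\qquad\text{resp.}\qquad q_i(V)=\frac{\varsigma_i}{|B_i|}\int_{B_i}|V|^2 .
\]
For a vector $t$ of weights we write $q_t=\sum_it_iq_i$.

\begin{cor}\label{system}
Every open ball $B$ contains a system with the following property. There are $\kappa>0$ and an affine map $\beta\mapsto(t(\beta),t'(\beta))$ from $\{\beta\in\cJ:|\beta|\le\kappa\}$ to pairs of vectors of positive weights such that
\[
\pi(q_{t(\beta)},q_{t'(\beta)})=\beta .
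\]
Likewise there is such a map $\beta\mapsto t(\beta)$ on a ball about zero in $\cJ_0$ with $\pi(q_{t(\beta)},0)=\beta$.
\end{cor}

\begin{proof}
By Lemma \ref{cone}, finitely many of the forms considered there have zero in the interior of their convex hull. This property is stable under small perturbations. So we may translate the arcs and points slightly to make them disjoint, and then replace the points by small balls. Translations and dilations act as automorphisms of $\cP$, so we may move the system into $B$.

The $q_i$ now generate $\cQ$ as a convex cone. Writing $-\sum_iq_i$ as a nonnegative combination, we find positive weights $t^0$ with $q_{t^0}=0$. By Lemma \ref{onto} the map $(t,t')\mapsto\pi(q_t,q_{t'})$ has a linear right inverse. We add $(t^0,t^0)$ to it and choose $\kappa$ small. The last claim follows in the same way.
\end{proof}

\section{Static operators of insulated wires}

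Fix a system in a ball $B$, and let $t$ and $t'$ vary in a compact set of vectors of positive weights. Near an arc $\gamma$ of length $|\gamma|$ we use coordinates
\[
x=\gamma(\sigma)+y_1n_1(\sigma)+y_2n_2(\sigma),
\]
where $\sigma$ is the arc length and $n_1,n_2$ is a smooth orthonormal normal frame. For small $\rho>0$ the \emph{tube} around $\gamma$ is the set $\{0<\sigma<|\gamma|,\ |y|<2\rho\}$. It consists of the \emph{wire} $|y|<\rho$ and the \emph{sheath} $\rho\le|y|<2\rho$. The two end faces of the wire are not covered by the sheath. Let $W$ be the union of the tubes.

\begin{defi}\label{wires}
For $\lambda\ge1$ and small $\rho$ put
\[
\eps_t=\begin{cases}
\lambda t_i|\gamma_i|/\pi&\text{in the wire around }\gamma_i,\\
\rho^2&\text{in the sheaths},\\
1+\varsigma_i\lambda\rho^2t_i/|B_i|&\text{in }B_i,\\
1&\text{elsewhere}.
\end{cases}
\]
\end{defi}

In this section $C$ is independent of $\lambda,\rho,t,t'$, while $C_\lambda$ may depend on $\lambda$. We assume $\rho\le\rho_0(\lambda)$, so that in particular $|\eps_t-1|\le1/4$ in the balls. We use the weighted norm
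\[
\|V\|_w^2=\int_Bw|V|^2,\qquad w=1_W+\rho^2 .
\]

\begin{lem}\label{wirelem}
For $\eps=\eps_t$ the following hold.
\begin{itemize}
\item[\rm(i)] $|\langle T_\eps V,V\rangle|\le C_\lambda\|V\|_w^2$ for all real solenoidal $V\in L^2(B)^3$.
\item[\rm(ii)] $|\langle T_\eps V,V\rangle-\lambda\rho^2q_t(V)|\le C\rho^2+C_\lambda\rho^3$ for $V$ in the unit ball of $\cP$.
\end{itemize}
\end{lem}

\begin{rem}
The assumption $\dv V=0$ in {\rm(i)} is essential. On gradients of functions supported in a sheath, $T_\eps$ is multiplication by $1-\rho^{-2}$.
\end{rem}

\begin{proof}
We use \eqref{dirichlet} in the form
\begin{equation}\label{split}
\begin{split}
\mathcal E(\phi)&=\int_W\big(\eps|V+\nabla\phi|^2-|V|^2-2V\cdot\nabla\phi\big)\\
&\quad+\int_{\R^3\setminus W}\big((\eps-1)|V+\nabla\phi|^2+|\nabla\phi|^2\big).
\end{split}
\end{equation}

\emph{Upper bounds.} The choice $\phi=0$ gives the upper bound in (i). For (ii) we define $\phi$ in the tube around $\gamma=\gamma_i$ as follows. Put $\ell=\int_\gamma V\cdot dx$ and
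\[
\psi(\sigma)=\frac{\sigma\ell}{|\gamma|}-\int_0^\sigma V(\gamma)\cdot\gamma' ,\qquad
\zeta(\sigma)=\min\{1,\ \sigma/\rho,\ (|\gamma|-\sigma)/\rho\}.
\]
Both functions vanish at the two ends. With $\chi(y)=\min\{1,2-|y|/\rho\}$ let
\[
\phi=\chi(y)\Big(\psi(\sigma)-\zeta(\sigma)\,(x-\gamma(\sigma))\cdot V(\gamma(\sigma))\Big),
\]
and let $\phi=0$ outside of $W$. Then $\phi\in H^1_0(W)$, so $\int_WV\cdot\nabla\phi=0$.

In the part of the wire where $\zeta=1$ we have $V+\nabla\phi=\ell\gamma'/|\gamma|+\cO(\rho)$. In the rest of the wire, which has volume $\cO(\rho^3)$, this field is bounded. So the wire contributes $\lambda t_i\rho^2\ell^2+\cO(\lambda\rho^3)$ to $\int_W\eps|V+\nabla\phi|^2$. In the sheath $|V+\nabla\phi|\le C/\rho$ and $\eps=\rho^2$, so its contribution is at most $C\rho^2$. The ball $B_i$ contributes exactly $\lambda\rho^2t_iq_i(V)$. This proves the upper bound in (ii).

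\emph{Lower bounds.} Let $\phi\in\dot H^1$ and $e=\|\nabla\phi\|_{L^2(\R^3\setminus W)}$. By Lemma \ref{extension} there is $\tilde\phi\in\dot H^1$ with $\tilde\phi=\phi$ outside of $W$ and $\|\nabla\tilde\phi\|_{L^2(\R^3)}\le Ce$. Since $V$ is solenoidal and $\phi-\tilde\phi\in H^1_0(W)$,
\[
2\Big|\int_WV\cdot\nabla\phi\Big|=2\Big|\int_WV\cdot\nabla\tilde\phi\Big|\le\frac{e^2}4+C\int_W|V|^2 .
\]
In the balls we have
\[
(\eps-1)|V+\nabla\phi|^2\ge(\eps-1)|V|^2-\tfrac12|\nabla\phi|^2-4(\eps-1)^2|V|^2 .
\]
Inserting both estimates in \eqref{split} gives
\begin{equation}\label{lower}
\begin{split}
\mathcal E(\phi)&\ge\int_W\eps|V+\nabla\phi|^2+\frac{e^2}4+\sum_i\int_{B_i}(\eps-1)|V|^2\\
&\quad-C\int_W|V|^2-C\lambda^2\rho^4\int_B|V|^2 .
\end{split}
\end{equation}
This proves the lower bound in (i).

Now let $V$ be as in (ii). In the wire around $\gamma=\gamma_i$, integrate $V+\nabla\phi$ along the curves $y=\text{const}$ and average over $|y|<\rho$. The result is $\ell+\cO(\rho)+\theta$, where $\theta$ is the difference of the means of $\phi$ over the two end faces. On these faces $\phi=\tilde\phi$. The trace theorem and Sobolev's inequality, rescaled by $\rho$, give $|\theta|\le C\rho^{-1/2}e$. By the Cauchy--Schwarz inequality,
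\begin{align*}
\int_{\rm wire}\eps|V+\nabla\phi|^2&\ge(1-C\rho)\,\lambda t_i\rho^2\big(\ell+\cO(\rho)+\theta\big)^2\\
&\ge\lambda t_i\rho^2\ell^2-C\lambda\rho^3-C\lambda\rho^{3/2}e .
\end{align*}
We sum over the wires and use $C\lambda\rho^{3/2}e\le e^2/4+C^2\lambda^2\rho^3$. Then \eqref{lower} yields the lower bound in (ii).
\end{proof}

We can now estimate the iterates of the static operator.

\begin{theo}\label{wirejet}
The medium $\Lambda=\diag(\eps_t,\eps_{t'})$ satisfies
\[
\big|\jet(\Lambda)-\lambda\rho^2\,\pi(q_t,q_{t'})\big|\le C\rho^2+C_\lambda\rho^3 .
\]
The same holds for $\Lambda=\diag(\eps_t,1)$, with $q_{t'}$ replaced by $0$.
\end{theo}

\begin{proof}
Let $\cH$ be the space of solenoidal pairs in $L^2(B)^6$ with the norm $\|\cdot\|_w$. By Lemma \ref{wirelem}(i) and polarization, $T$ defines an operator $\cH\to\cH^*$ of norm at most $C_\lambda$.

A ball of radius $s\ge\rho$ meets $W$ in a set of volume at most $C\rho^2s$. Summing over dyadic shells we get
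\[
\sup_{x\in B}\int_B|x-y|^{-2}w(y)\,dy\le C\rho .
\]
So \eqref{kernel} and Schur's test give $\|Z(\om)P\|_w\le C\rho\,\|w^{-1/2}P\|_{L^2(B)}$ for $|\om|\le1$. Since $Z(\om)$ is symmetric and maps into $\cH$, the field $Z(\om)P$ depends only on the functional $\langle P,\cdot\rangle\in\cH^*$. Every such functional is represented by some $P$ for which $\|w^{-1/2}P\|_{L^2}$ equals its norm. Hence $Z(\om):\cH^*\to\cH$ has norm at most $C\rho$.

For $l_I,l_J\le N$ and $|\om|\le1$ we have $\|\Psi_I\|_w,\|\Psi_J\|_w\le C\rho$. The $j$-th term of \eqref{neumann} is therefore an entire function of $\om$ which is bounded by $C_\lambda^{j+1}\rho^{j+2}$ on the unit disc. It vanishes to order $j$ at $\om=0$, so only $j\le N$ matters for the jet. By Cauchy's estimates, the terms with $j\ge1$ contribute at most $C_\lambda\rho^3$. The term with $j=0$ contributes $\pi$ applied to the restrictions of $T_\eps$ and $T_\mu$ to $\cP$. Lemma \ref{wirelem}(ii) completes the proof.
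\end{proof}

\section{Coatings with prescribed jets}

Let a core be given. For small $\delta>0$ the \emph{shrunken core} $\mathcal C_\delta$ is the ball of radius $\delta$. It is perfectly conducting if the core is, and otherwise it is filled with $\delta^{-1}\Lambda_0(x/\delta)$.

\begin{lem}\label{small}
Let $A\subset\{r>1\}$ be bounded and open, and let $\hL$ be supported in $A$. Then the scatterer formed by $\mathcal C_\delta$ and $\Lambda$ satisfies
\[
|\jet(\mathcal C_\delta,\Lambda)-\jet(\Lambda)|\le C\delta^2
\]
for small $\delta$. The estimate is uniform for uniformly admissible $\Lambda$.
\end{lem}

\begin{proof}
Let $m_{IJ}$ be the coefficients \eqref{coef} of $\mathcal C_\delta$ alone. We claim that they are holomorphic in a disc $|\om|\le\om_1$ independent of $\delta$, and that there
\[
|m_{IJ}|\le(C\delta)^{l_I+l_J}.
\]
For the conductor this follows from \eqref{mie}. In the penetrable case $\eps,\mu\ge1$ for small $\delta$, and \eqref{dirichlet} gives $0\le T\le C/\delta$ in $L^2(\{r<\delta\})$. In the same space $\|Z(\om)\|\le C|\om|\delta$ by \eqref{kernel}, and $\|\Psi_I\|\le Cl_I^2\delta^{l_I+1/2}$. So the claim follows from \eqref{neumann}.

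We eliminate the field in the core by means of the addition theorem. In $A$ the total field then satisfies
\[
U_J=\Psi_J+\sum_Lm_{LJ}\Phi_L+\Big(G+\sum_{L,L'}m_{LL'}\Phi_L\langle\Phi_{L'},\cdot\rangle\Big)\hL U_J ,
\]
and
\[
a_{IJ}=m_{IJ}+\Big\langle\Psi_I+\sum_Lm_{IL}\Phi_L,\ \hL U_J\Big\rangle .
\]
By Remark \ref{towerrem}(i), every expression containing $m$ is $\cO(\delta^2)$. By Lemma \ref{analytic}, $\Id-G\hL$ is uniformly invertible in a disc independent of $\delta$. Hence the core changes $a_{IJ}$ by $\cO(\delta^2)$ in this disc, and Cauchy's estimates give the result.
\end{proof}

The next lemma is the isotropic approximate cloak of \cite{GKLU,GT}, in the form needed for jets.

\begin{lem}\label{layers}
Let $r_2>1$. Let $\Lambda_\beta$ be uniformly admissible media, depending continuously in $L^\infty$ on a parameter $\beta$ in a compact subset of $\cJ$, with all $\hL_\beta$ supported in a fixed bounded part of $\{r>r_2\}$. For every $\eta>0$ there are finitely many concentric, homogeneous, isotropic layers filling $1<r<r_2$ with the following property. The jet $\mathcal F(\beta)$ of the scatterer formed by the core, the layers and $\Lambda_\beta$ is continuous in $\beta$, and
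\[
|\mathcal F(\beta)-\jet(\Lambda_\beta)|\le\eta\qquad\text{for all }\beta .
\]
\end{lem}

\begin{proof}
By Lemma \ref{small} we can fix $\delta$ such that $|\jet(\mathcal C_\delta,\Lambda_\beta)-\jet(\Lambda_\beta)|\le\eta/2$ for all $\beta$. Choose $r_1\in(1,r_2)$ and a smooth nondecreasing function $\vartheta$ with $\vartheta(r)=\delta$ for $r\le r_1$ and $\vartheta(r)=1$ for $r\ge r_2$. Put
\[
F(x)=\vartheta(r)x,\qquad \alpha=(r\vartheta)'\ge\vartheta .
\]
By \eqref{pull}, $F^*$ turns $\mathcal C_\delta$ into the given core and leaves $\Lambda_\beta$ unchanged. In $1<r<r_2$ the matrix $F^*\Id$ has the radial eigenvalue $\vartheta^2/\alpha$ and the tangential eigenvalue $\alpha$. In $1<r<r_1$ it is the scalar $\delta$.

We take $\eps=\mu=\delta$ in $1<r<r_1$. We divide $r_1<r<r_2$ into $2j$ layers of equal thickness, and in them we give $\eps=\mu$ alternately the values of
\[
\alpha\pm\sqrt{\alpha^2-\vartheta^2}
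\]
at the middle radius of the layer. These two positive functions have the arithmetic mean $\alpha$ and the harmonic mean $\vartheta^2/\alpha$. By the lamination formula \cite{MT,Ta}, the H-limit as $j\to\infty$ has the harmonic mean as its radial and the arithmetic mean as its tangential eigenvalue. So it is $F^*\Id$.

Now undo the transformation, which does not change the jet. The scatterer becomes $\mathcal C_\delta$, surrounded by vacuum in $\delta<r<\delta r_1$, then by a medium that H-converges to the vacuum in $\delta r_1<r<r_2$, and then by $\Lambda_\beta$. Lemma \ref{Hconv} applies to it. For fixed $j$ it shows that the jet $\mathcal F_j(\beta)$ is continuous in $\beta$. If $j\to\infty$ and $\beta_j\to\beta$, it shows that $\mathcal F_j(\beta_j)\to\jet(\mathcal C_\delta,\Lambda_\beta)$. By compactness the convergence is uniform in $\beta$, and we take $j$ large.
\end{proof}

\begin{theo}\label{main}
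Let $N\in\mathbb N$ and $R>1$. There is a neighbourhood $\mathcal U$ of zero in $\cJ$ with the following property. For every core, every $\tau\ge1$ and every $b\in D_\tau\mathcal U$ there is a coating in $1<r<\tau R$ such that the coated core has the jet $b$.
\end{theo}

\begin{rem}\label{allj}
By \eqref{dilate} the sets $D_\tau\mathcal U$ exhaust $\cJ$. So every element of $\cJ$ is the jet of some coating of any given core. Let $(a_{IJ})$ be any matrix of formal power series satisfying \eqref{sym} and \eqref{opt}. The induction in Lemma \ref{determine} then shows that its coefficients with $l_I,l_J,k\le N$ are those of a coated core.
\end{rem}

\begin{proof}
Choose $r_2\in(1,R)$ and a ball $B\subset\{r_2<r<R\}$. Take the system, $\kappa$ and the weights $t(\beta),t'(\beta)$ from Corollary \ref{system}, and put
\[
\Lambda_\beta=\diag(\eps_{t(\beta)},\eps_{t'(\beta)}),\qquad|\beta|\le\kappa .
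\]
In Theorem \ref{wirejet} we choose first $\lambda$ large and then $\rho$ small. With $h=\lambda\rho^2$ this gives
\begin{equation}\label{near}
|h^{-1}\jet(\Lambda_\beta)-\beta|\le\kappa/4\qquad\text{for all }|\beta|\le\kappa .
\end{equation}
From now on $\lambda$ and $\rho$ are fixed. The media $\Lambda_\beta$ are then uniformly admissible and continuous in $\beta$. We set $\mathcal U=\{b:|b|\le h\kappa/2\}$, which does not depend on the core.

Let $\tau\ge1$. The media $\Lambda_\beta(\cdot/\tau)$ differ from the vacuum only in $r_2<r<\tau R$, and their jets are $D_\tau\jet(\Lambda_\beta)$. We apply Lemma \ref{layers} to them with $\eta=h\kappa/4$. Since $D_\tau^{-1}$ is a contraction, we obtain a family of coatings whose jets $\mathcal F(\beta)$ are continuous and satisfy
\[
|h^{-1}D_\tau^{-1}\mathcal F(\beta)-\beta|\le\kappa/2 .
\]
For $b\in D_\tau\mathcal U$ the continuous map
\[
\beta\longmapsto\beta-h^{-1}D_\tau^{-1}\big(\mathcal F(\beta)-b\big)
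\]
therefore sends the ball $|\beta|\le\kappa$ into itself. By Brouwer's theorem it has a fixed point, and there $\mathcal F(\beta)=b$. The corresponding $\eps$ and $\mu$ are scalar and positive and take finitely many values.
\end{proof}

The vacuum has the jet zero. Taking $\tau=1$ and $b=0$ and using Lemma \ref{determine}, we obtain

\begin{cor}\label{invisible}
For every core, every $N\in\mathbb N$ and every $R>1$ there is a coating in $1<r<R$ such that
\[
\|S(\om)-\Id\|=\cO(\om^{N+3})\qquad\text{as }\om\to0 .
\]
\end{cor}

\begin{rem}
This yields the enhancement of near-cloaking proposed in \cite{AKLLY}, to any order. Take the coated conductor with $R=2$ and dilate it by a small factor $s$. Then transform it by a diffeomorphism which blows up the ball of radius $2s$ to the unit ball and is the identity for $r>2$. The resulting device has the scattering matrix $S(s\om)$. Its visibility is $\cO(s^{N+3})$, uniformly on bounded sets of frequencies, compared with order $s^3$ without the coating. Any object may be placed inside the conductor.
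\end{rem}

Magnetic material is not needed to produce invisible bodies.

\begin{theo}\label{nonmag}
For every $N$ and every ball $B$ there is a scalar, positive, piecewise constant $\eps\not\equiv1$, equal to $1$ outside of $B$, such that the medium $\diag(\eps,1)$ satisfies $\|S(\om)-\Id\|=\cO(\om^{N+3})$. Moreover, $\cJ_0$ is exactly the set of jets of admissible media with $\mu=1$.
\end{theo}

\begin{proof}
If $\mu=1$ then $T_\mu=0$. Since $\Psi_{(p,-)}=(0,\nabla p)$ at $\om=0$, \eqref{neumann} shows that the jet lies in $\cJ_0$. By the last parts of Corollary \ref{system} and Theorem \ref{wirejet}, the media $\diag(\eps_{t(\beta)},1)$ satisfy \eqref{near} on a ball in $\cJ_0$. Their jets are continuous in $\beta$ by Lemma \ref{Hconv}. By Brouwer's theorem these jets cover a neighbourhood of zero in $\cJ_0$, and dilations then give all of $\cJ_0$. None of these media is the vacuum, since all weights are positive. The one with jet zero has the asserted property by Lemma \ref{determine}.
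\end{proof}

\begin{rem}\label{below}
Values of $\eps$ below $1$ cannot be avoided. If $\eps\ge1$ and $\eps\not\equiv1$, then \eqref{dirichlet} shows that $\langle T_\eps\nabla p,\nabla p\rangle>0$ for some linear $p$. So the term of order $\om^3$ in $S(\om)$ does not vanish.
\end{rem}

\appendix
\section{Appendix: Extension into thin tubes}

It remains to prove the extension property used in Lemma \ref{wirelem}.

\begin{lem}\label{extension}
For small $\rho$ and every $\phi\in\dot H^1$ there is $\tilde\phi\in\dot H^1$ with $\tilde\phi=\phi$ outside of $W$ and
\[
\|\nabla\tilde\phi\|_{L^2(W)}\le C\|\nabla\phi\|_{L^2(\R^3\setminus W)},
\]
where $C$ is independent of $\rho$.
\end{lem}

\begin{proof}
It suffices to treat one tube. We prolong the arc slightly, so that the tube coordinates are a diffeomorphism on a fixed neighbourhood of it. Hence we may assume $W=(0,|\gamma|)\times\{|y|<2\rho\}$. Write $|\gamma|=nh$ with $n\in\mathbb N$ and $\rho/2\le h\le\rho$, and put
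\[
Z_k=((k-1)h,(k+1)h)\times\{|y|<3\rho\},\qquad Z_k'=Z_k\setminus\overline W,\qquad 0\le k\le n .
\]
After scaling $\sigma$ by $h$ and $y$ by $\rho$, each $Z_k'$ is a translate of one of three connected Lipschitz domains. Let $\bar\phi_k$ be the mean of $\phi$ over $Z_k'$. Poincar\'e's inequality and the Sobolev extension theorem give $\phi_k\in H^1(Z_k)$ with $\phi_k=\phi$ in $Z_k'$ and
\[
\rho^{-1}\|\phi_k-\bar\phi_k\|_{L^2(Z_k)}+\|\nabla\phi_k\|_{L^2(Z_k)}\le C\|\nabla\phi\|_{L^2(Z_k')} .
\]
The set $Z_k'\cap Z_{k+1}'$ has volume at least $c\rho^3$, and $\phi_k=\phi_{k+1}$ on it. This bounds $\rho^{1/2}|\bar\phi_k-\bar\phi_{k+1}|$, and therefore
\[
\rho^{-1}\|\phi_k-\phi_{k+1}\|_{L^2(Z_k\cap Z_{k+1})}\le C\|\nabla\phi\|_{L^2(Z_k'\cup Z_{k+1}')} .
\]
Let $\chi_k(\sigma)$ be the piecewise linear hat functions with nodes $kh$, and put $\tilde\phi=\sum_k\chi_k\phi_k$ in $W$. This function has the same trace on $\partial W$ as $\phi$. For $kh<\sigma<(k+1)h$,
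\[
|\nabla\tilde\phi|\le|\nabla\phi_k|+|\nabla\phi_{k+1}|+h^{-1}|\phi_k-\phi_{k+1}| .
\]
Squaring, integrating and summing over $k$ proves the estimate.
\end{proof}

\end{document}
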